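# State-to-Hamiltonian conversion with the fewest copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density matrix exponentiation (DME) turns copies of an unknown state $\rho$ into the evolution $e^{-i\rho T}$. Wada, Kato, Harada and Yamamoto showed that a *virtual* DME, which reproduces the evolution after classical reweighting, needs only $O(T^2\log(T/\varepsilon)/\log\log(T/\varepsilon))$ copies for error $\varepsilon$ at constant overhead. We reduce this product to the sum $\Theta(T^2+\log(1/\varepsilon)/\log\log(1/\varepsilon))$ and determine the optimal copy count, up to a constant factor, at every overhead. We also obtain sharp constants. For $T=o(N^{2/3})$, the least error achievable with $N$ copies is $(2+o(1))J_{N+1}(T)$ in every dimension, where $J_k$ is the Bessel function. An explicit protocol attains this error with overhead $2e^{(1+o(1))T^2/N}-1$, which is optimal to first order in $T^2/N$ in large dimension. At high precision, it uses at most one more copy than any other protocol. As an application, we determine the optimal order of the copy count per circuit for principal component analysis.

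## 1 Introduction

Many quantum algorithms access a matrix through the evolution it generates. Density matrix exponentiation, introduced by Lloyd, Mohseni and Rebentrost (LMR) [1], makes these algorithms available when the matrix is an unknown state supplied as copies. The number of copies consumed in one run then governs the size of the circuit.

For physical channels this number is $\Theta(T^2/\varepsilon)$ [1–3]; see [4] for recent work on the constant. Wada, Kato, Harada and Yamamoto [5] observed that far fewer copies suffice when only expectation values are wanted. They divide the evolution into $\lceil 2T^2\rceil$ segments and sample a truncated Taylor series in each. With outcome weights bounded by $e$, their circuits use at most

$$O\!\left(T^2\,\frac{\log(T/\varepsilon)}{\log\log(T/\varepsilon)}\right)\tag{1}$$

copies. They also prove a quadratic lower bound in time at constant error. To our knowledge, Eq. (1) remains the best worst-case bound for general states, and no matching lower bound in $\varepsilon$ has been given.

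Related methods exist for classically specified Hamiltonians. Building on qDRIFT [6], signed or rescaled ensembles remove the bias with a rotation count that is quadratic in time on average [7–9]. The scheme of [10] matches Taylor coefficients through order $r$, with $O(r^3)$ extra gates sufficing for bounded overhead. For the different task of programming channels from Choi states, Jing et al. [11] found the sharp first-order overhead by cancelling a depolarizing error.

In this work we determine the cost of virtual DME. Our protocol is essentially the LMR circuit with a single random angle. A suitable distribution of this angle makes $N$ copies reproduce the Taylor series of the target channel through order $N$. An exponentially rare correction then lowers the error to its asymptotic minimum. The lower bounds apply to all protocols.

## 2 Main results

### 2.1 Density matrix exponentiation with the fewest state copies

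An *$N$-copy virtual protocol with overhead $\gamma$* is a randomized circuit, independent of $\rho$, that acts on a target and at most $N$ copies of $\rho$. It returns the target and a real weight in $[-\gamma,\gamma]$. Its weighted average is a linear map $\Phi$ with $\|\Phi\|_\diamond\le\gamma$, and its *error* is

$$\sup_\rho\big\|\Phi(\,\cdot\otimes\rho^{\otimes N})-\mathcal U[e^{-i\rho T}]\big\|_\diamond,\qquad \mathcal U[V](\sigma)=V\sigma V^\dagger .$$

This includes the protocol of [5], where the overhead is called $\alpha$. Throughout, $T\ge1$, the dimension is $d\ge2$, and implied constants are absolute unless stated otherwise.

**Theorem 1 (Optimal error).** For each $\delta\in(0,1]$ there is a constant $\kappa_\delta$ such that the following hold whenever $N\ge\kappa_\delta T$.

(a) An explicit $N$-copy protocol has
$$\text{error}\le 2J_{N+1}(T)\big(1+O(TN^{-2/3})\big),\qquad \gamma\le 2e^{(1+\delta)T^2/N}-1 .$$

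(b) Every $N$-copy protocol, whatever its overhead, has error at least $2J_{N+1}(T)(1-9^{-N})$.

For fixed $T$, the optimal error is therefore $(2+o(1))(T/2)^{N+1}/(N+1)!$. The next theorem shows that the overhead is also optimal to first order among dimension-independent bounds.

**Theorem 2 (Overhead lower bound).** Fix $d$, and consider a sequence of protocols with $N\to\infty$, errors $\varepsilon$ and overheads $\gamma$.

(a) If $T^2/N\to s\in(0,\infty)$ and $\varepsilon\to0$, then $\liminf\gamma\ge\Gamma_d(s)$, for a function satisfying
$$\Gamma_d(s)\ge1+2(1-d^{-2})s,\qquad \liminf_{d\to\infty}\Gamma_d(s)\ge 2\Big(\sum_{k\ge0}\frac{s^k}{k!(k+1)!}\Big)^2-1 .$$

(b) If $T^2/N\to0$ and $\varepsilon=o(T^2/N)$, then $\gamma\ge1+\big(2(1-d^{-2})-o(1)\big)T^2/N$.

Up to constant factors, we can treat all parameters at once.

**Theorem 3 (Complete trade-off).** For $\varepsilon\in(0,1/2]$ and $\gamma\ge1$, the least number of copies achieving error $\varepsilon$ with overhead $\gamma$ is

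$$\Theta\!\left(\frac{T^2}{\varepsilon+\ln\gamma}+T+\frac{\ln(1/\varepsilon)}{\ln\!\big(e+\ln(1/\varepsilon)/T\big)}\right).\tag{2}$$

At $\gamma=1$ this is the physical bound $\Theta(T^2/\varepsilon)$. At any fixed $\gamma>1$ it equals

$$\Theta\!\left(T^2+\frac{\ln(1/\varepsilon)}{\ln(e+\ln(1/\varepsilon))}\right),\tag{3}$$

as one sees by separating the cases $T^2\ge\ln(1/\varepsilon)$ and $T^2<\ln(1/\varepsilon)$.

### 2.2 Applicability and quantum resources

Each copy takes part in one partial SWAP or one SWAP test, so a run uses $O(N\log d)$ one- and two-qubit gates. The classical preprocessing involves one explicit density on the real line and $O(N)$ coefficients. An observable of norm one is estimated to within $O(\varepsilon)$ from $O(\gamma^2/\varepsilon^2)$ runs.

Like Eq. (1), our bounds concern the largest number of copies in a run. The *mean* number in [5] is already $O(T^2)$, and [5] gives a separate exact protocol for pure states. Our lower bounds use mixed states.

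### 2.3 Optimal DME-based quantum algorithm for property estimation

The precision term is paid only once in a circuit with many DME calls. Consider

$$\mathcal F_\rho=\mathcal V_{M+1}\circ\mathcal U[e^{-i\rho T_M}]\circ\mathcal V_M\circ\cdots\circ\mathcal U[e^{-i\rho T_1}]\circ\mathcal V_1 ,$$

where the $\mathcal V_j$ are known channels and each call acts on some subsystem. The real times $T_j$ are arbitrary, subject to $\tau=\sum_j|T_j|\ge1$.

**Theorem 4.** For $\delta\in(0,1]$ and $N\ge\kappa_\delta\tau$, an $N$-copy protocol simulates $\mathcal F_\rho$ with error at most $\tau^{N+1}/(N+1)!$ and overhead at most $e^{2(1+\delta)\tau^2/N}$.

The calls may use different states, in which case $N$ is the total copy count. In particular, controlled calls use $|1\rangle\langle1|\otimes\rho$.

For $|T_j|\le1$ and constant overhead, the copy count is Eq. (3) with $T=M$. This improves the bound $O(M^2\log(M/\varepsilon)/\log\log(M/\varepsilon))$ of [5]. It is optimal even for estimating a single expectation value (Section S3.2).

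### 2.4 Proof overview of Theorem 1

Let $\mathcal A=-i[\rho,\cdot\,]$. The LMR circuit with angle $\arctan x$ produces a multiple of $(\mathcal I+x\mathcal A)^N$, plus a term that replaces the target by $\rho$. The latter is cheap to subtract. Taking $x=T/G$, with $G$ a Gamma variable, turns the average into the degree-$N$ Taylor polynomial of $e^{T\mathcal A}$.

A Chebyshev approximation is better by a factor of about $2^N$. Its coefficients differ so little from the Taylor coefficients that the change costs almost no overhead. However, a scalar approximation bound does not imply the same bound in diamond norm. We obtain the sharp constant by adding terms in the anticommutator $\{\rho,\cdot\,\}$, which concentrate the leading error on one row and column in the eigenbasis of $\rho$.

## 3 Applications

### 3.1 Hamiltonian simulation based on unknown $\rho$

*High precision.* Fix $T$ and $\gamma>1$. Let $N_0$ be the fewest copies achieving error $\varepsilon$ with unrestricted overhead. As $\varepsilon\to0$, Theorem 1(b) gives $N_0\to\infty$ and $\varepsilon\ge J_{N_0+1}(T)$. With $N_0+1$ copies, our protocol eventually has overhead below $\gamma$. By Eq. (S1) below, its error is at most $3J_{N_0+2}(T)\le J_{N_0+1}(T)\le\varepsilon$.

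Thus the protocol is **within one copy of optimal**. It uses $(1+o(1))\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$ copies, whereas the corresponding coefficient in [5] is $2\lceil2T^2\rceil$.

*Long times.* Take $\gamma=e$, as in [5], and let $T\to\infty$. Since $2e^{1/1.62}-1<e$, Theorem 1(a) shows that $1.62\,T^2$ copies suffice for every $\varepsilon\ge e^{-T^2}$. In comparison, even the shortest run of the protocol in [5] uses at least $4T^2$ copies.

Conversely, at $s=1/1.53$ the series in Theorem 2(a) exceeds $1.364$, and $2(1.364)^2-1>e$. In sufficiently large fixed dimension, vanishing error therefore requires more than $1.53\,T^2$ copies.

### 3.2 Quantum principal component analysis

Suppose that $\rho$ has an eigenvector $|\psi\rangle$ with eigenvalue at least $(1+\Delta)/2$, where $0<\Delta\le1/2$. An *$\varepsilon$-filter* is a virtual protocol on copies of $\rho$ whose mean output is within trace norm $\varepsilon$ of $c|\psi\rangle\langle\psi|$, for some $c=c(\rho)\ge1/2$. Measuring an observable $O$ and the identity, and taking the ratio, then estimates $\langle\psi|O|\psi\rangle$.

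The bound stated in [5] for this task is $O(\Delta^{-2}\log^2(1/\varepsilon)\log(1/(\Delta\varepsilon)))$ copies per circuit. One logarithm suffices.

**Theorem 5.** For $\varepsilon\le1/4$, there is an $\varepsilon$-filter with $O(\Delta^{-2}\ln(1/\varepsilon))$ copies and overhead $O(1)$. For each fixed overhead and all sufficiently small $\varepsilon$, every $\varepsilon$-filter needs $\Omega(\Delta^{-2}\ln(1/\varepsilon))$ copies.

## 4 Discussion

At constant overhead, time and precision contribute additively to the cost of virtual DME. The precision term comes from polynomial degree, and the quadratic term comes from keeping the weights bounded. One protocol meets both limits.

We have not determined the exact overhead at finite $s=T^2/N$. In large dimension our lower and upper bounds expand as $1+2s+\frac56s^2+\cdots$ and $1+2s+s^2+\cdots$. Closing this gap would settle the constant between $1.53$ and $1.62$ in Section 3.1.

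---

# Supplementary Materials

Section S1 collects basic tools. Section S2 constructs the protocols, Section S3 proves the lower bounds, and Section S4 proves Theorem 5.

## S1 Preliminaries

### S1.1 Virtual operations from SWAP gates

Composing protocols adds their copy counts and multiplies their overheads. If $\Phi_a$ are $N$-copy protocols with overheads $\gamma_a$, a real combination $\int c(a)\Phi_a\,da$ is an $N$-copy protocol with overhead $\int|c(a)|\gamma_a\,da$. To realize it, sample $a$ with density proportional to $|c(a)|\gamma_a$ and rescale the weight.

Define
$$\mathcal A\sigma=-i[\rho,\sigma],\qquad\mathcal B\sigma=\rho\sigma+\sigma\rho,\qquad\mathcal P\sigma=\rho\operatorname{tr}\sigma .$$
Then $\mathcal U[e^{-i\rho T}]=e^{T\mathcal A}$. Also $\|\mathcal A\|_\diamond\le1$, since $\rho$ may be replaced by $\rho-\frac12$ in the commutator. With $S$ the SWAP operator, one LMR step is the channel
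$$\Lambda_\theta=\operatorname{tr}_2\big[e^{-i\theta S}(\,\cdot\otimes\rho)e^{i\theta S}\big]=\cos^2\!\theta\,\mathcal I+\sin\theta\cos\theta\,\mathcal A+\sin^2\!\theta\,\mathcal P .$$

**Lemma S1.** For real $x$:

1. $\mathcal A$ and $\mathcal B$ each have a one-copy protocol with overhead $2$.
2. $\mathcal I+x\mathcal A$ has a one-copy protocol with overhead $\sqrt{1+4x^2}$.
3. $(\mathcal I+x\mathcal A)^N$ has an $N$-copy protocol with overhead $2(1+x^2)^N-1$.

*Proof.* Part 1 uses standard decompositions, as in [12]. We have $\mathcal A=\Lambda_{\pi/4}-\Lambda_{-\pi/4}$. Measuring $S$, using the outcome $\pm1$ as the weight and discarding the copy gives $\mathcal B/2$.

For part 2, put $r=\sqrt{1+4x^2}$ and $2\theta=\arctan2x$. Then
$$\mathcal I+x\mathcal A=\tfrac{r+1}2\Lambda_\theta-\tfrac{r-1}2\Lambda_{\theta+\pi/2}.$$

For part 3, put $\theta=\arctan x$, so that $(1+x^2)\Lambda_\theta=\mathcal I+x\mathcal A+x^2\mathcal P$. Since $\mathcal{AP}=\mathcal{PA}=0$ and $\mathcal P^2=\mathcal P$,
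$$(\mathcal I+x\mathcal A)^N=(1+x^2)^N\Lambda_\theta^N-\big((1+x^2)^N-1\big)\mathcal P.\qquad\square$$

### S1.2 Bessel functions and Chebyshev polynomials

We use the following classical facts [13, Ch. XV]. The positive zeros $j_l$ of $J_k$ exceed $k$ and satisfy $\sum_lj_l^{-2}=1/(4(k+1))$. Moreover,
$$J_k(T)=\frac{(T/2)^k}{k!}\prod_l\Big(1-\frac{T^2}{j_l^2}\Big),\qquad\frac{J_{k+1}(T)}{J_k(T)}=\sum_l\frac{2T}{j_l^2-T^2}.$$
For $k\ge2T$ we have $T^2/j_l^2\le1/4$, so the product is at least $e^{-T^2/(2(k+1))}\ge e^{-k/8}$. Hence, for $k\ge 2T$,
$$\Big(\frac T{3k}\Big)^k\le J_k(T)\le\frac{(T/2)^k}{k!},\qquad\frac{J_{k+1}(T)}{J_k(T)}\le\frac{2T}{3k}\le\frac13.\tag{S1}$$

Let $C_k$ be the Chebyshev polynomial with $C_k(\cos\theta)=\cos k\theta$. It satisfies $|C_k(it)|\le(t+\sqrt{1+t^2})^k$ for $t\ge0$. We use the Jacobi–Anger expansion, familiar from query-optimal Hamiltonian simulation [14, 15]:
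$$e^{-iTy}=\sum_{k\ge0}a_kC_k(y),\qquad a_0=J_0(T),\quad a_k=2(-i)^kJ_k(T)\ \ (k\ge1).\tag{S2}$$
It converges locally uniformly on $\mathbb C$.

## S2 Construction of the protocols

### S2.1 A random angle gives the Taylor polynomial

Let $G$ have density $g^Ne^{-g}/N!$ on $g>0$. For $k\le N$ we have $\mathbb E\,G^{-k}=(N-k)!/N!$, and so
$$\mathbb E\Big(\mathcal I+\frac TG\mathcal A\Big)^N=\sum_{k=0}^N\frac{(T\mathcal A)^k}{k!}=:\mathcal T_N.\tag{S3}$$
This is the classical integral formula for the truncated exponential.

Small values of $G$ contribute little overhead. Set $\beta=\delta/8$, so that $(1-\beta)^{-2}\le1+\delta/3$. For any $\tau>0$,
$$\begin{aligned}\mathbb E\big[(1+2\tau/G)^N;\,G<(1-\beta)N\big]&\le e^{\beta(1-\beta)N}\int_0^\infty\frac{(g+2\tau)^N}{N!}e^{-(1+\beta)g}\,dg\\&\le e^{\beta(1-\beta)N+3\tau}(1+\beta)^{-N}\le e^{3\tau-\beta^2N/2}.\end{aligned}\tag{S4}$$

In Eq. (S3), use part 3 of Lemma S1 when $G\ge(1-\beta)N$, and use part 2 $N$ times otherwise. This realizes $\mathcal T_N$ with $N$ copies and overhead at most
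$$2e^{(1+\delta/3)T^2/N}-1+e^{3T-\beta^2N/2}.\tag{S5}$$

*Proof of Theorem 4.* Independently of $G$, draw $(n_1,\dots,n_M)$ from the multinomial distribution with $N$ trials and probabilities $|T_j|/\tau$. Replace the $j$th call by
$$\big(\mathcal I+\operatorname{sgn}(T_j)\tfrac\tau G\mathcal A_j\big)^{n_j},$$
where $\mathcal A_j$ is the generator of that call. For $k=\sum_jk_j\le N$,
$$\mathbb E\prod_j\binom{n_j}{k_j}=\frac{N!}{(N-k)!}\prod_j\frac{(|T_j|/\tau)^{k_j}}{k_j!}.$$
After averaging over $G$, the term containing $\mathcal A_j^{k_j}$ at each call $j$ therefore has coefficient $\prod_jT_j^{k_j}/k_j!$. No term with $k>N$ occurs.

Let $\mathcal F(t)$ be the ideal circuit with all times multiplied by $t$. The average just computed is its degree-$N$ Taylor polynomial, evaluated at $t=1$. The product rule gives $\|\mathcal F^{(N+1)}(t)\|_\diamond\le\tau^{N+1}$ for real $t$, which proves the error bound.

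By part 2 of Lemma S1 and Eq. (S4), the overhead is
$$\mathbb E(1+4\tau^2/G^2)^{N/2}\le e^{2(1+\delta/3)\tau^2/N}+e^{3\tau-\beta^2N/2}.$$
For large enough $\kappa_\delta$, the last term is at most $\delta/N\le\delta\tau^2/N$. It is absorbed by replacing $\delta/3$ with $\delta$. $\square$

### S2.2 Diamond norms of Chebyshev polynomials

Put $\mathcal Y=i\mathcal A=[\rho,\cdot\,]$. Order the eigenvalues of $\rho$ as $p_1\ge p_2\ge\cdots$, so that $p_i\le1/i$. In the eigenbasis, a polynomial $f(\mathcal Y,\mathcal B)$ multiplies the matrix entry $(i,j)$ by $f(p_i-p_j,\,p_i+p_j)$.

For an integer $l\ge2$, we split this entrywise multiplier into three kinds of pieces. Some may be empty when $d$ is small.

* **The diagonal entries with $i<l$.** This piece has diamond norm equal to its largest multiplier in modulus.
* **The $i$th star, for each $i<l$,** consisting of the entries $(i,j)$ and $(j,i)$ with $j>i$. Its diamond norm is at most its largest multiplier in modulus.
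* **The block $i,j\ge l$.** On this block, $\|\mathcal Y\|_\diamond\le1/l$ and $\|\mathcal B\|_\diamond\le2/l$.

To verify the claim about stars, let $\Pi=|i\rangle\langle i|$. A star acts as $X\mapsto\Pi X\Pi^\perp E+E'\Pi^\perp X\Pi$, where $E,E'$ are diagonal matrices of multipliers. With $Z=2\Pi-1$,
$$\|\Pi X\Pi^\perp\|_1+\|\Pi^\perp X\Pi\|_1=\tfrac12\|X-ZXZ\|_1\le\|X\|_1 .$$
The same holds in the presence of a reference system, which proves the claim.

**Lemma S2.** $\|C_k(\mathcal Y)\|_\diamond\le6k^{1/3}$ for $k\ge1$.

*Proof.* Take $l=\lceil k^{1/3}\rceil+1$. The diagonal piece and the stars contribute at most $l$ in total. On the block, use $C_k(y)=\cos(k\pi/2-k\arcsin y)$. The power series of $\arcsin y-y$ starts at order three, and its coefficients are nonnegative with sum less than one. Thus $\|\arcsin\mathcal Y-\mathcal Y\|_\diamond\le l^{-3}$ on the block. Since $e^{\pm ik\mathcal Y}$ are channels, the block contributes at most $e^{k/l^3}\le e$. Finally, $l+e\le6k^{1/3}$. $\square$

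For the leading error term we need norm $1+o(1)$, and this is where $\mathcal B$ enters.

**Lemma S3.** For $n\ge3$ there is a real polynomial
$$D_n(y,w)=2^{n-1}y^n+\sum_{1\le m\le n/2}c_m\,y^{n-2m}w^m$$
such that $\|D_n(\mathcal Y,\mathcal B)\|_\diamond\le1+O(1/n)$ for every $\rho$ in every dimension. Moreover, for $u,v>0$,
$$2^{n-1}u^n+\sum_m|c_m|u^{n-2m}v^m\le\big(u+\sqrt{u^2+v}\big)^n.\tag{S6}$$

*Proof.* For odd $n$, let $D=C_n$. For even $n$, let $a=\sin(\pi/(2n))$ be the smallest positive zero of $C_n$, and let
$$D(y)=(1-a^2)^{-n/2}\,C_n\Big(\sqrt{a^2+(1-a^2)y^2}\Big).$$
In both cases $D$ is a polynomial with the parity of $n$, leading term $2^{n-1}y^n$, and $D(0)=0$. On $[-1,1]$,
$$|D|\le b_n:=\cos(\pi/(2n))^{-n}=1+O(1/n).$$

Define $D_n(y,w)=w^{n/2}D(y/\sqrt w)$. If $z_m$ are the positive zeros of $C_n$, then
$$D_n(y,w)=2^{n-1}y^{\,n\bmod2}\prod_m(y^2-\zeta_mw),$$
where $\zeta_m=z_m^2$ for odd $n$ and $\zeta_m=(z_m^2-a^2)/(1-a^2)$ for even $n$. Since $0\le\zeta_m\le z_m^2$, the left side of Eq. (S6) is at most $v^{n/2}|C_n(iu/\sqrt v)|$. This proves Eq. (S6).

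Now split $D_n(\mathcal Y,\mathcal B)$ with $l=5$. The diagonal piece vanishes because $D(0)=0$. For $i\ne j$ we have $|p_i-p_j|\le p_i+p_j\le\sqrt{p_i+p_j}$, so the multiplier has modulus at most $b_n(p_i+p_j)^{n/2}$.

The first star thus contributes at most $b_n$. Each of the next three contributes at most $b_n(2/3)^{n/2}$, because $p_2+p_3\le2/3$. By Eq. (S6) with $u=1/5$ and $v=2/5$, the block contributes at most $((1+\sqrt{11})/5)^n\le(7/8)^n$. The total is $1+O(1/n)$. $\square$

### S2.3 Proof of Theorem 1(a)

Let $n=N+1$. With the coefficients of Eq. (S2), define
$$\mathcal Q=\sum_{k=0}^{n}a_kC_k(\mathcal Y)-a_nD_n(\mathcal Y,\mathcal B).$$
The terms in $\mathcal Y^n$ cancel. Every other monomial of $D_n$ has total degree $n-m\le N$, so $\mathcal Q$ has total degree at most $N$. Its coefficients as a polynomial in $\mathcal A,\mathcal B$ are real, because $(-i)^k\mathcal Y^{k-2m}=(-1)^m\mathcal A^{k-2m}$.

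*Error.* We have
$$e^{T\mathcal A}-\mathcal Q=a_nD_n(\mathcal Y,\mathcal B)+\sum_{k>n}a_kC_k(\mathcal Y).\tag{S7}$$
By Lemmas S2 and S3 and Eq. (S1), the diamond norm of this difference is at most
$$2J_n(T)\Big[1+O(1/n)+6\sum_{j\ge1}\Big(\frac{2T}{3n}\Big)^j(n+j)^{1/3}\Big]=2J_n(T)\big(1+O(Tn^{-2/3})\big).$$

*Overhead.* For a formal series in $\mathcal A,\mathcal B$, put
$$\Big\|\sum c_{jk}\mathcal A^j\mathcal B^k\Big\|_{\rm c}=\sum|c_{jk}|2^{j+k}.$$
By part 1 of Lemma S1, a real polynomial of degree at most $N$ has an $N$-copy protocol with overhead equal to this norm.

We have $\|C_k(\mathcal Y)\|_{\rm c}=|C_k(2i)|\le5^k$, and Eq. (S6) gives $\|D_n\|_{\rm c}\le5^n$. Comparing both $\mathcal Q$ and $\mathcal T_N$ with $e^{T\mathcal A}$, and using Eqs. (S1) and (S7), we obtain
$$\|\mathcal Q-\mathcal T_N\|_{\rm c}\le3\sum_{k\ge n}\frac{(5T/2)^k}{k!}\le2^{-N}$$
when $\kappa_\delta$ is large enough.

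We can therefore realize $\mathcal Q=\mathcal T_N+(\mathcal Q-\mathcal T_N)$ with $N$ copies and overhead at most Eq. (S5) plus $2^{-N}$. For large enough $\kappa_\delta$, the two exponentially small terms sum to at most $\delta/N$. Replacing $\delta/3$ by $\delta$ absorbs them. $\square$

## S3 Lower bounds

### S3.1 Proof of Theorem 1(b)

We use the polynomial method [16]. For $z\in\mathbb C$, let
$$\rho_z=\tfrac{1+z}2|0\rangle\langle0|+\tfrac{1-z}2|1\rangle\langle1|,\qquad q(z)=\langle0|\,\Phi\big(|0\rangle\langle1|\otimes\rho_z^{\otimes N}\big)|1\rangle .$$
Then $q$ is a polynomial of degree at most $N$. If the protocol has error $\varepsilon$ and overhead $\gamma$, then
$$|q(x)-e^{-iTx}|\le\varepsilon\quad(-1\le x\le1),\qquad|q(z)|\le\gamma\Big(\frac{|1+z|+|1-z|}2\Big)^N.\tag{S8}$$

With $n=N+1$, consider the functional
$$f\mapsto\frac1{2n}\sum_{j=0}^{2n-1}(-1)^jf\big(\cos(j\pi/n)\big).$$
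Its modulus is at most $\sup_{[-1,1]}|f|$. It sends $C_k$ to $1$ if $k$ is an odd multiple of $n$, and to $0$ otherwise. In particular, it annihilates $q$. Applying it to $e^{-iTx}-q(x)$ and using Eqs. (S1) and (S2), we get, for $n\ge2T$,
$$\varepsilon\ge2J_n(T)-2\sum_{l\ge1}J_{(2l+1)n}(T)\ge2J_n(T)\Big(1-\sum_{l\ge1}9^{-l\,n}\Big)\ge2J_n(T)(1-9^{-N}).\quad\square$$

### S3.2 Proof of Theorem 3

**Lemma S4.** If $N\ge32T$, then Eq. (S8) implies $\gamma\ge(1-\varepsilon)e^{T^2/(8N)}$.

*Proof.* Put $s=T^2/N$, $v=T/N$ and $k=\lfloor s\rfloor$. Let $\mu(z)\propto(1-z^2)^k$ be normalized to a probability density on $[-1,1]$. Then
$$1-\varepsilon\le\Big|\int_{-1}^1q(z)e^{iTz}\mu(z)\,dz\Big|.$$

The integrand is entire, so we may move the path to $z=x+iv(1-x^2)$. On this path,
$$|1\pm z|=(1\pm x)\sqrt{1+v^2(1\mp x)^2}\le(1\pm x)\big(1+\tfrac12v^2(1\mp x)^2\big).$$
It follows that
$$|q(z)|\le\gamma e^{s(1-x^2)/2},\quad|e^{iTz}|=e^{-s(1-x^2)},\quad|\mu(z)|\,|dz/dx|\le\mu(x)e^{2(k+1)v^2}.$$

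The even moments of $\mu$ are
$$\int_{-1}^1\mu(x)x^{2j}\,dx=\prod_{i=0}^{j-1}\frac{2i+1}{2k+3+2i}.$$
These are at most the moments of a centered Gaussian of variance $1/(2k+3)$. Since $s/(2k+3)\le\min\{1/2,s/3\}$,
$$\int_{-1}^1\mu(x)e^{sx^2/2}\,dx\le\Big(1-\frac s{2k+3}\Big)^{-1/2}\le e^{s/4}.$$
Also $2(k+1)v^2\le2s(v^2+1/N)\le s/8$. Combining these estimates gives $1-\varepsilon\le\gamma e^{-s/2+s/4+s/8}$. $\square$

Write $\ell=\ln(1/\varepsilon)$ and $L=T+\ell/\ln(e+\ell/T)$. For fixed $c>0$, inverting $u\mapsto u\ln(cu)$ shows that the least integer $n\ge2T/c$ with $n\ln(cn/T)\ge\ell$ is $\Theta(L)$.

*Upper bound.* Apply Theorem 4 with $M=1$ and $\delta=1$. Take $N$ to be a sufficiently large constant times the expression in Eq. (2). The error is then at most $(eT/(N+1))^{N+1}\le\varepsilon/2$, and the overhead is at most $e^{4T^2/N}\le\gamma e^{\varepsilon/2}$. Multiplying the weight by $e^{-\varepsilon/2}$ gives overhead at most $\gamma$ and error at most $\varepsilon$.

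*Lower bound.* The real part of $q$ alternates in sign at the points $j\pi/T\in[-1,1]$, so $N\ge2\lfloor T/\pi\rfloor$. Also $q$ is nonconstant, since the target values at $x=\pm1/T$ differ by $2\sin1>2\varepsilon$. Hence $N\ge T/\pi$.

By adding unused copies, we may now assume $N\ge32T$ at the cost of a constant factor. Lemma S4 gives $T^2/(8N)\le\ln\gamma+2\varepsilon$. Section S3.1 and Eq. (S1) give $\varepsilon\ge(T/(3n))^n$ for $n=N+1$, so $N=\Omega(L)$. Together these prove Eq. (2). $\square$

*Remark.* The same bound applies to estimators of expectation values. Suppose that $N$-copy estimators with bias $\varepsilon\le1/4$ and values in $[-\gamma,\gamma]$ estimate the Pauli observables $X$ and $Y$ on $e^{-i\rho_xT}|+\rangle$. Their means define $q=\langle X\rangle-i\langle Y\rangle$, which satisfies Eq. (S8) with $2\varepsilon$ and $2\gamma$. This proves the optimality claim in Section 2.3.

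### S3.3 Proof of Theorem 2

Near the maximally mixed state, many copies behave like a classical Gaussian observation. This idea underlies the tracial central limit theorem [17] and quantum local asymptotic normality [18]. We prove directly the form that we need.

Let $\overline{\operatorname{tr}}$ denote the normalized trace. Let $V$ be the space of traceless Hermitian $d\times d$ matrices, with inner product $\langle h,h'\rangle=\overline{\operatorname{tr}}(hh')$. Let $X,X'$ be independent standard Gaussian vectors in $V$. For $h\in V$, define
$$R_h=(1+h/\sqrt N)^{\otimes N},\qquad L_h=e^{\langle h,X\rangle-\langle h,h\rangle/2}.$$
For fixed $h_1,\dots,h_k$,
$$\overline{\operatorname{tr}}(R_{h_1}\cdots R_{h_k})=\Big(1+\frac1N\sum_{i<j}\langle h_i,h_j\rangle+O(N^{-3/2})\Big)^N\longrightarrow\mathbb E[L_{h_1}\cdots L_{h_k}].\tag{S9}$$

**Step 1: a bounded functional.** Let $\Omega$ be the projector onto a maximally entangled state of the target and a reference. For an operator $R$ on the copies, put $\Phi_R=\Phi(\,\cdot\otimes R/d^N)$ and
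$$\varphi_N(R)=\operatorname{tr}\big[(2\Omega-1)(\Phi_R\otimes\mathcal I)(\Omega)\big].$$
This functional is linear, and $|\varphi_N(R)|\le\gamma\,\overline{\operatorname{tr}}|R|$.

For large $N$, the operator $R_h/d^N$ consists of $N$ copies of the state $(1+h/\sqrt N)/d$. Since $\varepsilon\to0$,
$$\varphi_N(R_h)\longrightarrow F(h):=2\,\overline{\operatorname{tr}}\big(e^{-i\sqrt s\,h/d}\big)\,\overline{\operatorname{tr}}\big(e^{i\sqrt s\,h/d}\big)-1 .$$

**Step 2: Gaussian deconvolution.** The function $F$ is entire on the complexification of $V$. For $a,b\in V$ it satisfies $|F(a+ib)|\le1+2e^{2\sqrt s\|b\|/d}$. Thus $f(a)=\mathbb E\,F(a+iX')$ is bounded and continuous.

The law of $X+iX'$ is invariant under multiplication by a phase. The mean value property therefore gives
$$F(h)=\mathbb E\,F(h+X+iX')=\mathbb E\,f(h+X)=\mathbb E[f(X)L_h].$$

**Step 3: localization.** Take a finite real combination $u=\sum_jb_jL_{h_j}$. Its square is
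$$u^2=\sum_{j,k}b_jb_ke^{\langle h_j,h_k\rangle}L_{h_j+h_k}.$$
Let $U$ and $W$ be the Hermitian operators obtained from these two sums by replacing each $L_h$ with $R_h$. Eq. (S9) gives $\overline{\operatorname{tr}}[(W-U^2)^2]\to0$ and $\overline{\operatorname{tr}}\,U^2\to\mathbb Eu^2$. By Cauchy–Schwarz, $\overline{\operatorname{tr}}|W|\to\mathbb Eu^2$.

Steps 1 and 2 give $\varphi_N(W)\to\mathbb E[f(X)u^2]$, and hence
$$|\mathbb E[f(X)u^2]|\le(\liminf\gamma)\,\mathbb Eu^2 .$$
The $L_h$ span a dense subspace of Gaussian $L^2$, and $f$ is bounded, so this inequality holds for every real $u\in L^2$. Taking indicators of shrinking balls around $0$ yields
$$\liminf\gamma\ge f(0)=2\,\mathbb E\big[\overline{\operatorname{tr}}\,e^{H}\;\overline{\operatorname{tr}}\,e^{-H}\big]-1=:\Gamma_d(s),\qquad H=\sqrt s\,X'/d .$$

**Step 4: evaluation.** If $\lambda_i$ are the eigenvalues of the traceless matrix $H$, then
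$$\overline{\operatorname{tr}}\,e^H\;\overline{\operatorname{tr}}\,e^{-H}=d^{-2}\sum_{i,j}\cosh(\lambda_i-\lambda_j)\ge1+\overline{\operatorname{tr}}\,H^2 .$$
Since $\mathbb E\,\overline{\operatorname{tr}}\,H^2=s(d^2-1)/d^2$, the first bound on $\Gamma_d$ follows.

The matrix $X'/d$ is a traceless GUE matrix. By Wigner's theorem, its spectral distribution converges weakly in probability to the semicircle law of variance one. The integral of $e^{\pm\sqrt s\,x}$ against that law is $\sum_ks^k/(k!(k+1)!)$. Truncating the exponentials and applying Fatou's lemma gives the second bound. This proves (a).

For (b), write $s_N=T^2/N$ and fix $s_0>0$. Compose the protocol $m=\lfloor s_0/s_N\rfloor$ times. The composite has time $mT$, uses $mN$ copies, and has overhead $\gamma^m$. Its error is at most $(1+\varepsilon)^m-1\to0$. Part (a) gives
$$\liminf\frac{\ln\gamma}{s_N}\ge\frac{\ln\big(1+2(1-d^{-2})s_0\big)}{s_0}.$$
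Let $s_0\to0$ and use $\gamma\ge1+\ln\gamma$. $\square$

## S4 Proof of Theorem 5

*The filter function.* As in [5], we apply a Fourier filter to one copy of $\rho$. We give its coefficients Gaussian decay, which compensates for the overhead in Theorem 4.

Let $\phi_0$ be the $2\pi$-periodic trapezoid that rises from $0$ to $1$ on $[\frac12-\frac\Delta4,\frac12+\frac\Delta4]$ and falls back to $0$ on $[2,3]$. Its $k$th Fourier coefficient is $O(\min\{1/|k|,1/(\Delta k^2)\})$. Let $\phi$ be its convolution with a centered Gaussian of variance
$$\nu^2=\frac{\Delta^2}{32\ln(2/\varepsilon)}.$$
Then $0\le\phi\le1$. Every eigenvalue of $\rho$ is at distance at least $\Delta/4$ from the ramps, so the Gaussian tail bound gives
$$\big\|\rho\,\phi(\rho)-p_1|\psi\rangle\langle\psi|\big\|_1\le\varepsilon .$$

Put $K=\lceil1/\Delta\rceil$, and let $\phi_K$ be the Fejér mean of $\phi$, which multiplies the $k$th coefficient by $(1-|k|/K)_+$. Then
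$$\phi(x)=\phi_K(x)+\sum_{k\ge1}r_k\cos(kx+\alpha_k),\qquad0\le r_k\le O\big(\min\{\Delta,1/(\Delta k^2)\}\big)e^{-\nu^2k^2/2}.$$
In particular, $\sum_kr_ke^{\nu^2k^2/2}=O(1)$.

*Ideal circuits.* To obtain $\rho\,\phi_K(\rho)$, run phase estimation of $e^{i\rho}$ on one copy of $\rho$, using a uniform $K$-level register and a uniformly random phase offset. For each eigenvalue, the estimate $\theta$ is distributed according to the Fejér kernel centered at that eigenvalue. Use $\phi(\theta)\in[0,1]$ as the weight. This circuit has total evolution time $K-1$.

To obtain $\rho\cos(k\rho+\alpha_k)$, run a Hadamard test of $e^{i(k\rho+\alpha_k)}$ on one copy. This has time $k$ and weight $\pm1$.

*Simulation.* Discard the terms with $k>\nu^{-2}$, at error $O(e^{-1/(2\nu^2)})=O(\varepsilon)$. Simulate the remaining circuits by Theorem 4, with $\delta=1$ and $N=\lceil C\nu^{-2}\rceil$ for a large constant $C\ge8$. Each then has error at most $2^{-N}$. The total overhead is at most
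$$e^{4K^2/N}+\sum_kr_ke^{4k^2/N}=O(1),$$
and the total error is $O(\varepsilon)$. Rescaling $\varepsilon$ proves the upper bound.

*Lower bound.* Let $\Psi$ be the linear map of an $N$-copy $\varepsilon$-filter with overhead $\gamma$, and put $q(z)=\langle1|\Psi(\rho_z^{\otimes N})|1\rangle$. Then $|q|\le\varepsilon$ on $[\Delta,2\Delta]$, while $|q(-\Delta)|\ge1/4$. Since $\|\rho_z\|_1\le\sqrt{1+|z|^2}$, we also have $|q(z)|\le\gamma e^{9N\Delta^2/2}$ for $|z|\le3\Delta$.

Apply the two-constants theorem in this disc, slit along $[\Delta,2\Delta]$. It gives
$$\tfrac14\le\varepsilon^{\omega}\big(\gamma e^{9N\Delta^2/2}\big)^{1-\omega},$$
where $\omega\in(0,1)$ is the harmonic measure of the slit seen from $-\Delta$. By scale invariance, $\omega$ is an absolute constant. Hence $N=\Omega(\Delta^{-2}\ln(1/\varepsilon))$ for fixed $\gamma$ and sufficiently small $\varepsilon$. $\square$
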